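\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[1]{\par\medskip{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip{\it Proof}:\ }
\newcommand{\qed}{\quad{\bf QED}\par\medskip}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\vol}{{\rm vol}}

\title{WHITHAM AVERAGES FOR KP BEYOND ABELIAN INTEGRALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For real finite zone KP solutions of any genus $g$ we compute the correlation of $\psi\psi^*$ with the logarithm of the Baker-Akhiezer function. It is an iterated integral on the spectral curve, and it gives closed formulas for $\av{u\psi\psi^*}$, $\av{u^3}$ and $\av{u_x^2}$. For $g\geq 3$ the last two are transcendental over the abelian periods. For $g=3$ one iterated integral and the periods give all local averages. For $g\geq 4$ the average $\av{u^4}$ is transcendental even over the iterated integrals.
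\end{abstract}

\section{INTRODUCTION}

Whitham theory for integrable equations rests on the fact that certain averages over an invariant torus are abelian differentials (see \cite{ffm} for KdV and \cite{kr} for KP). Carroll and Chang \cite{cc} organize this around the product $\psi\psi^*$ of the Baker-Akhiezer (BA) function and its dual. Their Theorems 3.2 and 3.4 state that $dp=\av{\psi\psi^*}d\hat\Omega$, and that $dE$ and $d\Omega$ are averages of similar bilinear expressions. The separate terms in these expressions, such as $\av{u\psi\psi^*}$, are left unevaluated.

On a hyperelliptic curve every local average reduces to abelian periods \cite{ns,na}. On other curves the complement of the theta divisor has more cohomology \cite{sz}. Martin and Smirnov \cite{ms} exhibited an average in genus three which cannot be factorized by adding total derivatives, and they asked how such integrals are to be handled. To our knowledge these averages have been neither evaluated nor proved to be new functions.

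We extend the formula of \cite{cc} from the mean of $\psi\psi^*$ to its correlation with $\log\psi$ (Theorem 3.1), and we deduce the third moment of $u$ in every genus (Theorem 3.2). The new averages contain exactly $\binom g3$ functions algebraically independent over the periods (Theorem 4.2). In genus three this accounts for all local averages, including that of \cite{ms} (Theorem 4.3 and Remark 4.4). Finally we show that the method cannot be continued to the next moment: for $g\geq 4$ no algebraic expression in iterated integrals gives $\av{u^4}$ or the variance of $\psi\psi^*$ (Theorem 5.3). We work with real regular KP-2 solutions and their analytic continuation in the moduli. The validity of the modulation ansatz is not discussed.

\section{CURVES AND AVERAGES}

\subsection{Real curves and BA functions}

For background see \cite{dn,fay}. Let $\Sigma$ be an M-curve of genus $g\geq1$, that is, a compact Riemann surface with an antiholomorphic involution having $g+1$ ovals $A_0,\dots,A_g$. The ovals cut $\Sigma$ into two open planar halves $\Sigma_\pm$, and we orient them as the boundary of $\Sigma_+$. Fix $\infty\in A_0$ and a local coordinate $z=1/k$, real on $A_0$, with $\Im k>0$ on $\Sigma_+$. Complete $A_1,\dots,A_g$ to a canonical basis, where $B_j$ consists of a path in $\Sigma_+$ between $A_0$ and $A_j$ and its mirror image.

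The normalized holomorphic differentials $d\omega_j$ are then real and the period matrix $\Pi$ is purely imaginary. The function $\theta(\zeta)=\sum_n\exp(\pi i\,n\cdot\Pi n+2\pi i\,n\cdot\zeta)$ is even, and by Poisson summation it is positive on ${\mathbb R}^g$. Write the Abel map and the normalized integrals of the second kind near $\infty$ as
\begin{equation}
\cA(S)=\int_\infty^Sd\omega=-\sum_{n\geq1}U_n\frac{z^n}{n},\qquad
\Omega_n=z^{-n}-\sum_{m\geq1}q_{mn}\frac{z^m}{m}.
\end{equation}
Here $q_{mn}=q_{nm}$, $\oint_{A_j}d\Omega_n=0$ and $\oint_{B_j}d\Omega_n=2\pi iU_{n,j}$, with real vectors $U_n$. As in \cite{cc} we put $p=\Omega_1$, $E=\Omega_2$, $\Omega=\Omega_3$.

Set $\ell=\log\theta$, $\nabla_j=\partial/\partial\zeta_j$, $\partial_n=U_n\cdot\nabla$ and $\ell_{mn}=\partial_m\partial_n\ell$, and similarly for more indices. The KP tau function is
$\tau=\exp(\frac12\sum q_{mn}t_mt_n)\,\theta(\zeta+\sum t_nU_n)$, with $x=t_1$. Its logarithmic derivatives at $t=0$ are functions of $\zeta$:
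\begin{equation}
u_{mn}=2\,\partial_{t_m}\partial_{t_n}\log\tau=2(q_{mn}+\ell_{mn}),\qquad u=u_{11}.
\end{equation}
The first two Hirota equations \cite{jm} become
\begin{equation}\label{kp}
u_{xx}+3u^2=4u_{13}-3u_{22},\qquad \partial_x^2u_{12}+3uu_{12}=3u_{14}-2u_{23}.
\end{equation}
A {\it local density} is a polynomial $X$, with constant coefficients, in the $u_{mn}$ and their derivatives. Its average is $\av X=\int_TX\,d\zeta$, where $T={\mathbb R}^g/{\mathbb Z}^g$. This is the $x$ average when the components of $U_1$ are rationally independent.

We write $f^S=f(\zeta+\cA(S))$, $f^{S+P}=f(\zeta+\cA(S)+\cA(P))$, and so on. Up to a factor independent of the times, the BA function is $\exp(\sum t_n\Omega_n)$ times the quasiperiodic factor
\[
\phi(S)=\theta^S/\theta,
\]
evaluated at $\zeta+\sum t_nU_n$. Let ${\cal E}$ be the prime form and ${\cal B}=d_Sd_Q\log{\cal E}(S,Q)$. For $Q$ near $\infty$ one has ${\cal B}(S,Q)=-\sum z_Q^{n-1}dz_Q\,d\Omega_n(S)$. Let
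\begin{equation}\label{eta}
\eta_P(S)=d_S\log\frac{{\cal E}(S,P)}{{\cal E}(S,\infty)}=-\sum_{n\geq1}\frac{z_P^n}{n}\,d\Omega_n(S)
\end{equation}
be the normalized differential of the third kind; the series applies for $P$ near $\infty$. We need two identities of Fay \cite[Cor.~2.12, Prop.~2.10]{fay}:
\begin{equation}\label{fay1}
\frac{\theta^{S-Q}\,\theta^{Q-S}}{\theta^2\,{\cal E}(S,Q)^2}={\cal B}(S,Q)+\sum_{i,j}\nabla_i\nabla_j\ell\;d\omega_i(S)d\omega_j(Q),
\end{equation}
\begin{equation}\label{fay2}
p(S)-p(P)+\partial_1(\ell^S-\ell^P)=C(P)\,\frac{{\cal E}(S,P)}{{\cal E}(S,\infty)}\,\frac{\theta^{S+P}\,\theta}{\theta^S\,\theta^P}.
\end{equation}
The factor $C(P)$ is independent of $S$ and $\zeta$.

Let $d\hat\Omega$ be the differential of \cite{cc}, which has a double pole at $\infty$ and vanishes at the poles of $\psi\psi^*$. Putting $Q=\infty$ in (\ref{fay1}) gives
\begin{equation}\label{rho}
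\psi\psi^*d\hat\Omega=dp+\sum_j\nabla_j\partial_1\ell\;d\omega_j=\Big(1+\frac12\sum_{n\geq1}u_{1n}z^{n+1}\Big)dk .
\end{equation}
Averaging (\ref{rho}) yields the formula $dp=\av{\psi\psi^*}d\hat\Omega$ of \cite{cc,kr}.

\stm{LEMMA 2.1} For real $\zeta$ and $S\in\Sigma_+\cup A_0$ one has $\theta^S\neq0$. If $f$ is meromorphic, ${\mathbb Z}^g$-periodic and regular on all the tori $T+\cA(S)$, then $\av{f^S}=\av f$. In particular $\av{\nabla_j\ell^S}=0$.

\pf On $A_j$, $j\geq1$, we have $\zeta+\cA(S)=\xi\pm\frac12\Pi e_j$ with $\xi$ real. The theta series shows that $e^{\pm\pi i\xi_j}\theta^S$ is real there. It changes sign after one circuit of $A_j$, because $\xi$ increases by $e_j$. So $\theta^S$ has a zero on each of $A_1,\dots,A_g$. It is nonzero at $S=\infty$ and hence has exactly $g$ zeros, so there are no others. Finally $d_S\av{f^S}=\sum d\omega_j\av{\nabla_jf^S}=0$. \qed

\subsection{Iterated integrals}

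The quantities that will replace periods are the iterated integrals of length two
\begin{equation}
I_j^{mn}=\oint_{A_j}\Omega_m\,d\Omega_n,\qquad I_{lmn}=\sum_{j=1}^gU_{l,j}I^{mn}_j .
\end{equation}
They are closely related to the harmonic volume of Harris \cite{ha}. They satisfy
\begin{equation}\label{tri}
I_{lmn}=-I_{lnm},\qquad I_{lmn}+I_{mln}=-\Res_\infty\Omega_l\Omega_m\,d\Omega_n .
\end{equation}
The first relation is integration by parts. For the second, cut $\Sigma$ along $A_1,\dots,A_g$. Each $\Omega_n$ becomes single valued, and its value on the right of $A_j$ exceeds that on the left by $2\pi iU_{n,j}$. Now apply the residue theorem to $\Omega_l\Omega_m\,d\Omega_n$.

\section{CORRELATIONS OF $\psi\psi^*$}

\subsection{A generating formula}

Fix $P\in A_0$, $P\neq\infty$. Then $\cA(P)$ is real, and $\log\phi(P)=\ell^P-\ell$ is a smooth function on $T$ with mean zero. By (\ref{rho}) its correlation with $\psi\psi^*$ is determined by the numbers
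\[
G_j=\av{\nabla_j\partial_1\ell\cdot(\ell^P-\ell)}=-\av{\partial_1\ell\cdot\nabla_j(\ell^P-\ell)} .
\]
To find them, take $S\in\Sigma_+$ and let $Y$ be the left side of (\ref{fay2}). The right side gives
\[
d_S\log Y=\eta_P+\sum_j\nabla_j(\ell^{S+P}-\ell^S)\,d\omega_j .
\]
We average the identity $d_SY=Y\,d_S\log Y$. By Lemma 2.1 all terms linear in $\ell$ drop out, and there remains
\begin{equation}\label{key}
dp=(p-p(P))\,\eta_P+\sum_j\big\langle\partial_1(\ell^S-\ell^P)\cdot\nabla_j(\ell^{S+P}-\ell^S)\big\rangle\,d\omega_j .
\end{equation}
The part of the last average containing $\partial_1\ell^S$ is independent of $S$ by Lemma 2.1, so it equals $-G_j$. After an integration by parts, the part containing $\partial_1\ell^P$ contributes $d_SF$, where
\[
F(S)=\av{\ell^P\,\partial_1(\ell^{S+P}-\ell^S)}=-\av{(\ell^P-\ell)\,\partial_1\ell^S}.
\]
The function $F$ is single valued on $\Sigma_+$, since $\cA$ is defined there modulo ${\mathbb Z}^g$. Thus
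\[
\sum_jG_j\,d\omega_j=(p-p(P))\,\eta_P-dp+d_SF .
\]
Integration over a loop in $\Sigma_+$ parallel to $A_j$ gives $G_j=\oint_{A_j}p\,\eta_P$. Integration from $\infty$ to $S$ gives $F(S)-F(\infty)$. We have proved

\stm{THEOREM 3.1} Let $P\in A_0$, $P\neq\infty$. For $S\in\Sigma$,
\begin{equation}\label{main}
\av{\psi\psi^*(S)\,\log\phi(P)}\,d\hat\Omega(S)=\sum_{j=1}^gd\omega_j(S)\oint_{A_j}p\,\eta_P ,
\end{equation}
and for $S\in\Sigma_+$,
\begin{equation}
\av{\partial_x\log\phi(S)\cdot\log\phi(P)}=\int_\infty^S\Big[(p-p(P))\,\eta_P-dp-\sum_{j=1}^gd\omega_j\oint_{A_j}p\,\eta_P\Big].
\end{equation}

\medskip
Any point $Q\in A_0$ can serve as the puncture. Take $Q$ near $\infty$ with the coordinate $z-z_Q$. Then $p$ is replaced by $\sum z_Q^{m-1}\Omega_m$, up to a constant, and $\partial_1$ is replaced by $\partial_Q=\sum z_Q^{m-1}\partial_m$. Differentiating the formula for $G_j$ in $P$ gives
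\begin{equation}\label{gen}
\av{\partial_Q\nabla_j\ell\cdot\partial_P\ell^{P-Q}}=\sum_{m,n\geq1}I_j^{mn}z_Q^{m-1}z_P^{n-1}.
\end{equation}
Contract this with $U_l$ and expand the left side. Since $\ell$ is even, terms whose second factor is a first derivative of $\ell$ average to zero. Also $q_{mn}=\frac12\av{u_{mn}}$. Hence {\it every $I_{lmn}$ is a linear combination of covariances of local densities.}

\subsection{Moments of $u$}

We expand (\ref{main}) at $P=\infty$, using (\ref{eta}) and $\ell^P=\exp(-\sum z^n\partial_n/n)\,\ell$. Only derivatives of even order contribute. The coefficients of $z^2$, $z^3$, $z^4$ give
\begin{gather}
\av{\nabla_j\partial_1\ell\cdot\ell_{11}}=-I_j^{12},\qquad \av{\ell_{1l}\ell_{12}}=-\tfrac23I_{l13},\label{c23}\\
\av{\ell_{1l}(8\ell_{13}+3\ell_{22}+\ell_{1111})}=-6I_{l14}.\label{c4}
\end{gather}
Define
\begin{align}
\cJ&=I_{321}=\sum_{j=1}^gU_{3,j}\oint_{A_j}E\,dp,\\
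r_1&=\Res_\infty E\Omega\,dp=-q_{15}+\tfrac14q_{24}+\tfrac13q_{33}+q_{11}q_{13}+\tfrac12q_{11}q_{22}+q_{12}^2,\\
r_2&=\Res_\infty p^2d\Omega_4=\tfrac85q_{15}-q_{24}-\tfrac83q_{11}q_{13}-q_{12}^2 .
\end{align}
By (\ref{tri}) we have $I_{213}=\cJ+r_1$ and $I_{114}=-r_2/2$. Integration by parts gives $\av{\ell_{11}\ell_{22}}=\av{\ell_{12}^2}$. So (\ref{c23}) and (\ref{c4}) yield
\begin{equation}\label{quad}
\av{\ell_{11}\ell_{13}}=\cJ,\quad\av{\ell_{12}^2}=-\tfrac23(\cJ+r_1),\quad\av{\ell_{111}^2}=8\cJ+3\av{\ell_{12}^2}-3r_2 .
\end{equation}
The average of the first equation in (\ref{kp}) is $3\av{u^2}=8q_{13}-6q_{22}$. If we multiply that equation by $\ell_{11}=u/2-q_{11}$ before averaging, we get
\[
\tfrac32\av{u^3}-3q_{11}\av{u^2}=8\cJ-6\av{\ell_{12}^2}+2\av{\ell_{111}^2}=24\cJ-6r_2 .
\]
Together with (\ref{rho}) this proves

\stm{THEOREM 3.2} In every genus
\begin{equation}\label{upsi}
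\av{u\,\psi\psi^*}\,d\hat\Omega=\av u\,dp+2\sum_{j=1}^gd\omega_j\oint_{A_j}E\,dp .
\end{equation}
Moreover $\av u=2q_{11}$, $\av{u^2}=\frac83q_{13}-2q_{22}$, and
\begin{equation}
\av{u^3}=16\cJ-4r_2+\av u\av{u^2},\qquad\av{u_x^2}=24\cJ-8r_1-12r_2 .
\end{equation}

\stm{REMARK 3.3} With our sign of $u$, Theorem 3.2 of \cite{cc} reads $d\Omega=\av{\psi^*(3\partial_x^2+\frac32u)\psi}d\hat\Omega$. Formula (\ref{upsi}) evaluates the two summands separately. The numbers $\oint_{A_j}p\,dE$ are the familiar action variables \cite{kp,vn}, and actions are known to be averages of a symplectic potential \cite{ma}. The first formula in (\ref{c23}) is an instance of that principle. The argument above needs no variation of the curve and gives all the higher coefficients at once.

\section{AVERAGES AND MODULI}

\subsection{Monodromy of the iterated integrals}

Let $\cM$ be the moduli space of complex triples $(\Sigma,\infty,z)$. Let $\cT$ be the space of marked triples, that is, the bundle of local coordinates over the Teichm\"uller space of $(\Sigma,\infty)$. Each assertion below involves finitely many $q_{mn}$ and $U_n$, so we retain only a sufficiently long jet of $z$. Both spaces are then finite dimensional manifolds.

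The M-curves of Section 2, suitably marked, fill a connected totally real submanifold $\cT_{\mathbb R}\subset\cT$ of maximal dimension. For nearby complex data $\theta$ has no zero on $T$, so $\av X$ is holomorphic near $\cT_{\mathbb R}$. An algebraic relation valid on an open piece of $\cT_{\mathbb R}$ therefore holds near all of it and persists under analytic continuation.

We compare averages with four fields ${\mathbb K}\subset\F\subset\F_1\subset\F_2$.
\begin{itemize}
\item ${\mathbb K}$ consists of the rational functions on $\cM$.
\item $\F$ is generated over ${\mathbb K}$ by the $A$ and $B$ periods of the differentials that are defined over ${\mathbb K}$ and regular away from $\infty$. It contains $\Pi$, the $U_n$ and the $q_{mn}$, hence all Laurent coefficients of the differentials obtained in \cite{cc}.
\item $\F_1$ consists of the meromorphic functions on $\cT$ invariant under the Torelli group. It also contains the theta constants.
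\item $\F_2$ consists of all meromorphic functions on $\cT$. It contains the $I_{lmn}$. More generally it contains the iterated integrals of any length of the above differentials along loops specified by the marking (regularized by means of $z$ if they are based at $\infty$).
\end{itemize}

\stm{LEMMA 4.1} For each alternating trilinear form $\alpha$ on ${\mathbb Z}^g$ with integer values there is an element of the Torelli group that acts on all the $I_{lmn}$ by
\[
I_{lmn}\mapsto I_{lmn}+(2\pi i)^2\alpha(U_l,U_m,U_n).
\]

\pf Let $\pi=\pi_1(\Sigma\setminus\infty)$ and $H=H_1(\Sigma,{\mathbb Z})$, so that $[\pi,\pi]/[\pi,[\pi,\pi]]=\Lambda^2H$. Johnson's theorem \cite{jo} says that for each $\xi\in\Lambda^3H$ there is a Torelli element which sends every $\gamma\in\pi$ to $c_\gamma\gamma$, where $c_\gamma\in[\pi,\pi]$ has as its class the contraction of $\xi$ with $\gamma$ by the intersection form. Take $\xi=\sum_{j<k<h}\alpha_{jkh}B_j\wedge B_k\wedge B_h$. Then $c_{A_j}$ has class $\sum_{k<h}\alpha_{jkh}B_k\wedge B_h$.

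By Chen's product formula \cite{ch}, the iterated integral of $d\Omega_m\,d\Omega_n$ is additive on $[\pi,\pi]$ and vanishes on $[\pi,[\pi,\pi]]$. On a commutator $[a,b]$ it equals $\oint_ad\Omega_m\oint_bd\Omega_n-\oint_bd\Omega_m\oint_ad\Omega_n$. The $A$ periods of these differentials vanish, so $I_j^{mn}$ increases by $(2\pi i)^2\sum_{k,h}\alpha_{jkh}U_{m,k}U_{n,h}$. The $U_l$ are unchanged, and the lemma follows. \qed

Away from Weierstrass points the vectors $U_1,\dots,U_g$ form a basis. So an invertible $\F$-linear change turns the $I_{lmn}$ with $l<m<n\leq g$ into $\binom g3$ functions which the elements of Lemma 4.1 translate by arbitrary integer vectors. A polynomial relation among them with coefficients in $\F_1$ would hold for all these translates. The polynomial is therefore zero.

For $n>g$ write $U_n=\sum_{m\leq g}c_mU_m$ with $c_m\in\F$. Then $f=\Omega_n-\sum c_m\Omega_m$ is a meromorphic function on $\Sigma$ with its only pole at $\infty$, and $\oint_{A_j}f\,d\Omega_r\in\F$ for every $r$. Also, by (\ref{tri}), $I_{lmn}$ is alternating in its indices modulo $\F$. In particular $\cJ\equiv-I_{123}$. With Theorem 3.2 we obtain

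\stm{THEOREM 4.2} The $\binom g3$ covariances $I_{lmn}$, $1\leq l<m<n\leq g$, are algebraically independent over $\F_1$. Every other $I_{lmn}$ is an $\F$-linear combination of these and $1$. For $g\geq3$ the averages $\av{u^3}$ and $\av{u_x^2}$ are transcendental over $\F_1$.

\medskip
The link between harmonic volume and Johnson's homomorphism is well known (cf. \cite{hn}). The point of Theorem 4.2 is that these functions occur as KP averages.

\subsection{Genus at most three}

Let $J={\rm Pic}^{g-1}\Sigma$, let $\Theta$ be its theta divisor, and put $\cU=J\setminus\Theta$. This is a smooth affine variety over ${\mathbb K}$. The left side of (\ref{fay1}) is a product of two Szeg\H o kernels, so it depends algebraically on the line bundle. The Taylor coefficients of its regular part at $(\infty,\infty)$ are the $u_{mn}/2$. The $\partial_n$ are invariant vector fields over ${\mathbb K}$. Hence each local density is a regular function on $\cU$ over ${\mathbb K}$. With an invariant $g$-form $\vol$ defined over ${\mathbb K}$,
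\begin{equation}\label{per}
\av X=\int_TX\,\vol\Big/\int_T\vol .
\end{equation}
The numerator depends only on the algebraic de Rham class of $X\vol$ in $H^g(\cU)$. If this class comes from $H^g(J)=\Lambda^gH^1(\Sigma)$, the numerator is a ${\mathbb K}$-linear combination of determinants of $A$ periods. In that case $\av X\in\F$.

For a general curve with $g\leq3$, the divisor $\Theta$ is the smooth symmetric power ${\rm Sym}^{g-1}\Sigma$. Since $H^{g+1}(\cU)=0$, the Gysin sequence shows that the cokernel of $H^g(J)\to H^g(\cU)$ has dimension $b_{g-1}(\Theta)-b_{g+1}(J)$. This is $0$ for $g=1,2$, and it is $16-15=1$ for $g=3$ (cf. \cite{ms}). In genus three the class of $u^3\vol$ spans the cokernel, because $\av{u^3}\notin\F$. This gives

\stm{THEOREM 4.3} For $g\leq2$ the average of every local density lies in $\F$. For $g=3$ it lies in $\F+\F\cJ$.

\stm{REMARK 4.4} The reduction also applies to an individual nonhyperelliptic M-curve of genus three. Let $l<m<n$ be the gap sequence at $\infty$, so that $\det(U_l,U_m,U_n)\neq0$. Realize an element of Lemma 4.1 with $\alpha\neq0$ by a loop avoiding the hyperelliptic locus. This loop changes $T$ by a cycle homologous to zero in $J$. On that cycle the quadratic density for $I_{lmn}$ given by (\ref{gen}) has nonzero period, so this density spans the cokernel. The curves of \cite{ms} have gaps $1,2,5$. The integral left open there thus reduces to $I_{125}$ and abelian periods. Its weight $1+2+5$ agrees with the degree eight found in \cite{ms}.

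\section{THE FOURTH MOMENT AND THE THETA DIVISOR}

We now show that $\av{u^4}$ lies beyond all iterated integrals. The main case is genus four, where the obstruction comes from the singular points of $\Theta$.

\subsection{Cycles in genus four}

A general canonical curve of genus four lies on a smooth quadric, whose rulings cut out two pencils of degree three. These are lines $L_1,L_2\subset{\rm Sym}^3\Sigma$. The Abel map ${\rm Sym}^3\Sigma\to\Theta$ contracts them to the two singular points $\pm e$ and is an isomorphism elsewhere. Both points are ordinary double points, and their tangent cone is the quadric \cite[Ch.~VI]{acgh}.

Let $\cM^0\subset\cM$ be a Zariski open set on which this holds and on which the members $\infty+d_1$, $\infty+d_2$ of the pencils are reduced. We also require that $\vol$ be regular and nonzero on $\cM^0$, and that $(J,\Theta)$ be topologically locally trivial over it. Choose an M-curve as base point. The group $G=\pi_1(\cM^0)$ maps onto $\pi_1(\cM)$, hence onto the mapping class group, and it acts on $H_4(\cU)$. Coefficients are complex from now on. Let $\chi:G\to\{\pm1\}$ record whether a loop exchanges the pencils.

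Put $N=\ker(H_4(\cU)\to H_4(J))$. Duality gives $H_5(J,\cU)\simeq H^3(\Theta)$, so $N$ is the cokernel of $H^3(J)\to H^3(\Theta)$. Let $\kappa$ be the class of the divisor $\infty+{\rm Sym}^2\Sigma$. By \cite{mac},
\[
H^2({\rm Sym}^3\Sigma)=H^2(J)\oplus{\mathbb C}\kappa,\qquad H^3({\rm Sym}^3\Sigma)=H^3(J)\oplus\kappa H^1(\Sigma).
\]
Both lines have degree one against $\kappa$ and degree zero against $H^2(J)$, so they are homologous. Since $H^3(\Theta)=H^3({\rm Sym}^3\Sigma,L_1\cup L_2)$, the sequence of this pair gives an exact sequence of $G$-modules
\begin{equation}\label{ext}
0\to{\mathbb C}\nu\to N\to H^1(\Sigma)\to0 .
\end{equation}
Here $\nu$ is the image of the generator of $H^2(L_1)$, and $G$ acts on it by $\chi$. As $\nu$ comes from a class supported near $e$, it is represented by a cycle in $\cU$ arbitrarily close to $e$.

The next lemma is a topological form of the nontriviality of the normal function $L_1-L_2$ studied by Griffiths \cite{gr}. We give a direct proof.

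\stm{LEMMA 5.1} The sequence (\ref{ext}) does not split as a sequence of $G$-modules.

\pf A splitting gives, by duality, a class $\delta\in H_3({\rm Sym}^3\Sigma,L_1\cup L_2)$ with $\partial\delta=L_1-L_2$, invariant under $\ker\chi$. Intersect $\delta$ with $\infty+{\rm Sym}^2\Sigma$, which meets $L_i$ transversally at the single point $\infty+d_i$. Then regard a path of divisors as a sum of paths on $\Sigma$. The result is a class $\beta\in H_1(\Sigma,d_1\cup d_2)$ with $\partial\beta=\pm(d_1-d_2)$, invariant under $\ker\chi$.

Keep the quadric fixed, and let $\Sigma$ approach the transversal union of a line $\Lambda$ of the first ruling and a smooth residual curve. Take $\infty$ general on the residual curve. There are three nodes, with nonseparating vanishing cycles $c_1,c_2,c_3$. Together these cycles bound the part of $\Sigma$ near $\Lambda$, which contains one point of $d_2$ and no point of $d_1$. Hence $\sum\beta\cdot c_i=\pm1$, and $\beta\cdot c_i\neq0$ for some $i$.

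The three nodes can be smoothed independently among curves of bidegree $(3,3)$. So some loop in $\ker\chi$ acts as the Dehn twist about $c_i$. It sends $\beta$ to $\beta\pm(\beta\cdot c_i)c_i\neq\beta$, a contradiction. \qed

\subsection{A local period}

\stm{LEMMA 5.2} The period $\int_\nu X\,\vol$ vanishes for $X=uu_{13}$. It is nonzero for $X=u_{13}^2$ and for $X=u^4$.

\pf Choose coordinates at $e$ in which $\theta=\sum\xi_j^2$. The complement of $\Theta$ in a small ball is homotopy equivalent to $(S^1\times S^3)/\pm$. Its fourth homology is spanned by the cycle $\{re^{is}\xi:\xi\in S^3,\ 0\leq s\leq\pi\}$, which is therefore a nonzero multiple of $\nu$. For $f$ holomorphic, the integral of $f\,d\xi/\theta^2$ over this cycle does not depend on $r$. Letting $r\to0$ shows that it equals $\pm2\pi^3i\,f(e)$.

Give $t_n$ the weight $n$. A pencil has a member through any point $Q$, so $\theta(e+\cA(S)-\cA(Q))=0$ identically. Each weighted homogeneous part of $\theta(e+\sum t_nU_n)$ thus vanishes under the substitution $t_n=(z_Q^n-z_S^n)/n$. In weight at most three only the zero polynomial does so. In weight four only the multiples of
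\[
\sigma=\tfrac1{12}t_1^4+t_2^2-t_1t_3
\]
do so. Hence at $\zeta=e$ we have $\tau=c\,\sigma+(\mbox{weight}\geq5)$. Here $c\neq0$. Otherwise the line spanned by $U_1,U_2$, which is tangent to $\Sigma$ at $\infty$, would lie on the quadric, and one of the $\infty+d_i$ would not be reduced.

Let $[X]$ be the $\nu$-period, normalized by $[f/\theta^2]=f(e)/c^2$. It vanishes on holomorphic functions and on derivatives. The cycle is local, so we may also integrate by parts using the functions $\partial_n\ell$. For a Hirota monomial $D^I$ of weight at most eight,
\begin{equation}\label{hir}
[D^I\tau\cdot\tau/\tau^2]=(D^I\sigma\cdot\sigma)(0).
\end{equation}
The function $D^I\tau\cdot\tau/\tau^2$ is the sum, over partitions of the factors of $D^I$ into blocks of even size, of the products of the corresponding derivatives of $2\log\tau$. The only nonzero derivatives of $\sigma$ at $0$ are $\sigma_{1111}=\sigma_{22}=2$ and $\sigma_{13}=-1$.

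For monomials with four factors, (\ref{hir}) becomes
\[
3[u_{ab}u_{cd}]=2(\sigma_{ab}\sigma_{cd}+\sigma_{ac}\sigma_{bd}+\sigma_{ad}\sigma_{bc}).
\]
This gives
\begin{gather*}
[uu_{13}]=[u_{12}u_{14}]=0,\qquad[u_{13}^2]=\tfrac43,\\
[u_{13}u_{22}]=[u_{12}u_{23}]=-\tfrac43,\qquad[u_{22}^2]=8,
\end{gather*}
which settles the first two assertions. For $D_1^5D_3$, $D_1^4D_2^2$ and $D_1^8$, (\ref{hir}) gives
\begin{align}
15[u_{xx}u_{13}]+15[u^2u_{13}]&=-20,\label{h1}\\
15[u_{xx}u_{22}]+3[u^2u_{22}]+12[uu_{12}^2]&=8,\label{h2}\\
63[u_{xx}^2]+210[u^2u_{xx}]+105[u^4]&=280.\label{h3}
\end{align}
Multiply the first equation of (\ref{kp}) by $u_{13}$ and by $u_{22}$, and the second by $u_{12}$. We get
\begin{gather*}
[u_{xx}u_{13}]+3[u^2u_{13}]=\tfrac{28}3,\qquad[u_{xx}u_{22}]+3[u^2u_{22}]=-\tfrac{88}3,\\
[u_{xx}u_{22}]+3[uu_{12}^2]=\tfrac83 .
\end{gather*}
Together with (\ref{h1}) and (\ref{h2}) these give
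\[
[u_{xx}u_{13}]=-\tfrac{20}3,\quad[u^2u_{13}]=\tfrac{16}3,\quad[u_{xx}u_{22}]=\tfrac83,\quad[u^2u_{22}]=-\tfrac{32}3 .
\]
Now multiply the first equation of (\ref{kp}) by $u_{xx}$ and by $u^2$:
\[
[u_{xx}^2]+3[u^2u_{xx}]=-\tfrac{104}3,\qquad[u^2u_{xx}]+3[u^4]=\tfrac{160}3 .
\]
Substitution in (\ref{h3}) yields $[u^4]=32$. \qed

\subsection{Infinitely many branches}

We stay in genus four for the moment. Let $V\subset H_4(\cU)$ be the span of the orbit $GT$. We claim that $N\subset V$.

Take $\gamma\in G$ inducing an element of Lemma 4.1 that changes $\cJ$. It acts trivially on $H_4(J)$, so $\gamma T-T\in N$. By (\ref{quad}) we have $\av{uu_{13}}=4\cJ+4q_{11}q_{13}$, so $uu_{13}\vol$ has nonzero period on $\gamma T-T$. By Lemma 5.2 this cycle is not a multiple of $\nu$. The module $H^1(\Sigma)$ is irreducible, so $V\cap N$ maps onto it. By Lemma 5.1 this map is not injective. Hence $\nu\in V$ and $N\subset V$.

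Let $G_0$ be the normal subgroup of $G$ formed by the loops contractible in $\cM$. It acts trivially on $H^1(\Sigma)$. It also contains a loop with $\chi=-1$. To see this, take a smooth intersection of a cubic with a quadric of rank three, and move the quadric around a small circle about the hypersurface $\det=0$.

Let $X$ be $u^4$ or $u_{13}^2$. For $v\in V$ let $\Phi(v)$ be the germ of $\int_vX\vol$ at the base point. The map $\Phi$ turns the action of $G$ into analytic continuation, and $\Phi(\nu)\neq0$ by Lemma 5.2.

Suppose that $\Phi(T)$ has a finite $G_0$-orbit. Since $G_0$ is normal, the same is true of each $\Phi(\gamma T)$. So $G_0$ acts on the finite dimensional space $\Phi(V)$ through a finite group. Let ${\rm pr}$ be the average of the operators $\chi(\gamma)\gamma$ over this group. It commutes with $G$ and fixes $\Phi(\nu)$. For $v\in N$ and $\gamma\in G_0$ we have $\gamma v-v\in{\mathbb C}\nu$, and the average of $\chi$ is zero. Therefore ${\rm pr}\,\Phi(v)\in{\mathbb C}\Phi(\nu)$. This defines a $G$-equivariant projection of $N$ onto ${\mathbb C}\nu$, contrary to Lemma 5.1.

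The denominator in (\ref{per}) is single valued on $\cT$. We conclude that in genus four $\av X$ acquires infinitely many branches along loops contractible in $\cM$.

Now let $g>4$ and fix an integer $n$. Choose $n$ such loops in genus four whose branches take distinct values at the base M-curve; this is possible after moving the base point slightly in $\cT_{\mathbb R}$. Fill the loops by discs. Over this wedge of discs choose continuously $g-4$ pairs of points with local coordinates, conjugate at the base point. Attach a handle at each pair with plumbing parameter $\varepsilon>0$. This produces $n$ contractible loops in genus $g$, based at an M-curve.

Fay's degeneration formulas \cite[Ch.~III]{fay} hold uniformly on the discs as $\varepsilon\to0$. The upper $4\times4$ block of $\Pi$, the first four components of each $U_m$, and the $q_{lm}$ tend to their genus four values. The imaginary parts of the last $g-4$ diagonal entries of $\Pi$ tend to $+\infty$. All other entries of $\Pi$ and of the $U_m$ stay bounded. Consequently $\theta(\zeta',\zeta'')$ tends, with all derivatives, to the genus four theta function of $\zeta'$. The convergence is uniform for $\zeta'$ in a compact set and $\zeta''$ real.

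Transport the genus four torus along one of the loops, as a continuous family of cycles $T_s\subset{\mathbb C}^4/{\mathbb Z}^4$ avoiding the zeros of theta. For small $\varepsilon$ the cycles $T_s\times{\mathbb R}^{g-4}/{\mathbb Z}^{g-4}$ avoid the zeros of the genus $g$ theta function. The integrals of $X\,d\zeta$ over them give the analytic continuation of $\av X$, and they converge to the genus four values. So in genus $g$ there are at least $n$ distinct branches, for every $n$.

Contractible loops lift to closed loops in $\cT$. Along these, a function algebraic of degree $d$ over $\F_2$ has at most $d$ branches. We have proved

\stm{THEOREM 5.3} For every $g\geq4$ the averages $\av{u^4}$ and $\av{u_{13}^2}$ are transcendental over the field $\F_2$ of meromorphic functions on $\cT$. In particular neither is an algebraic function of periods, theta constants, and iterated integrals along marked loops.

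\stm{REMARK 5.4} By (\ref{rho}), $\av{u_{13}^2}/4$ is the coefficient of $z_S^4z_Q^4\,dk_S\,dk_Q$ in $\av{\psi\psi^*(S)\,\psi\psi^*(Q)}\,d\hat\Omega(S)\,d\hat\Omega(Q)$. Thus for $g\geq4$ there are three distinct levels. The mean of $\psi\psi^*$ and the moment $\av{u^2}$ are abelian. The correlation of $\psi\psi^*$ with $\log\phi$ and the moment $\av{u^3}$ require iterated integrals. The two point function of $\psi\psi^*$ and the moment $\av{u^4}$ are not given by iterated integrals at all. We do not have a closed formula at the third level.

\end{document}
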